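\documentclass[3p]{elsarticle}
\usepackage{amsfonts,amsmath,amssymb}

\begin{document}
\begin{frontmatter}

\title{A cube-root law for the multiplicity dependence of heavy-baryon-to-meson ratios in high-energy proton-proton collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the multiplicity dependence which exact charge conservation induces in charm- and bottom-hadron ratios is fixed by that of light-hadron ratios. The canonical statistical hadronization model (SHM) is extended to a class of conservation schemes. It contains the usual correlation volume and also a local scheme in which the heavy quark and antiquark may be far apart. To first order in a phase variance, with a bounded second-order remainder, the suppression of $\Lambda_c/D$ is the cube root of that of $p/\pi$, times a small explicit factor due to the partner antihadron. Similar relations hold for $D_s$, $\Xi_c$ and $\Omega_c$, and none contains a correlation volume. They reproduce a published numerical canonical calculation to about 1\%. For baryon number alone, the correlation-volume model is solved exactly. With measured light-hadron ratios as input, a tenfold increase in multiplicity leaves the $p_T$-integrated $\Lambda_c/D$ unchanged and raises $\Xi_c/D$ by 10--20\%. The earlier canonical predictions were rises of 25--65\% and 50--145\%, while ALICE finds no significant trend in either ratio. A rise of $D_s/D$ by 15--20\% remains as a test of the whole class.
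\end{abstract}

\begin{keyword}
Heavy flavor production \sep Charm baryons \sep Canonical ensemble \sep Local charge conservation
\end{keyword}

\end{frontmatter}

\section{Introduction}
\label{sec_intro}

The production of a heavy-flavor hadron is conventionally split into a perturbative step, which creates a heavy quark pair, and a nonperturbative step, which dresses each heavy quark with light flavor. The second step is not universal. Relative to mesons, charm baryons are several times more abundant in $pp$ collisions at the LHC than in $e^+e^-$ annihilation~\cite{ALICEff}. The statistical hadronization model (SHM) accounts for the large $\Lambda_c/D^0$ once its spectrum includes the charm baryons predicted by quark models~\cite{HeRapp}.

Chen and He~\cite{ChenHe} addressed the dependence on the charged-particle multiplicity $dN_{\rm ch}/d\eta$. They imposed exact conservation of quantum charges~\cite{Rafelski,Hagedorn} in a correlation volume $V_c\propto dN_{\rm ch}/d\eta$ and found numerically that $\Lambda_c/D^0$ and $D_s/D^0$ fall toward low multiplicity. Dai, Zhao and He~\cite{Dai} carried the method over to bottom and described the $\Lambda_b/B^0$ data of LHCb~\cite{LHCb}. In both works $V_c$ is adjusted to the heavy-flavor data, and the heavy quark and antiquark share one volume.

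Later charm measurements fit this picture only in part. ALICE established a multiplicity dependence of the $p_T$-differential $\Lambda_c/D^0$. It found no significant dependence in the $p_T$-integrated ratio or in $D_s/D^0$~\cite{ALICEmult}, nor in $\Xi_c/D^0$~\cite{ALICEXic}. Run~3 data show a flat $D_s^+/D^+$ in $pp$ collisions~\cite{Chinu}. In the light sector, a single $V_c$ at fixed temperature does not describe protons and hyperons together~\cite{VDS}. The sharp volume has been replaced by a rapidity kernel in studies of charge correlations and cumulants~\cite{Vovchenko,Ciacco}, and quark-level flavor conservation in clusters has been applied to light hadrons and nuclei~\cite{Castorina}. We are not aware of a corresponding treatment of heavy-hadron yields.

In the present work we compute these yields analytically, for a general conservation scheme and an arbitrary separation of the heavy pair. The physical point is that the heavy quark exists before hadronization. Only its light companions have to be balanced, and they carry baryon number $2/3$ in a baryon and $-1/3$ in a meson. Canonical suppression is quadratic in the charge, so the heavy baryon-to-meson ratio feels a fraction $(2/3)^2-(1/3)^2=1/3$ of the suppression of a light baryon. We derive this with all three light flavors conserved, check it against Ref.~\cite{ChenHe}, and use it to predict charm ratios from light-hadron data. All numbers below follow by arithmetic from published values.

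\section{Canonical SHM with local flavor conservation}
\label{sec_shm}

\subsection{Partition function}
\label{ssec_Z}

We label a hadron by its net numbers of light quarks, $\vec n=(n_u,n_d,n_s)$. Together with the heavy flavor, these are equivalent to electric charge, baryon number $B$ and strangeness. The components add up to $3B$ for a light hadron and to $3B-1$ for a hadron with one heavy quark.

Light species $i$ form a neutral Boltzmann gas at temperature $T_H$, with grand-canonical rapidity densities
\begin{equation}
\zeta_i=\gamma_s^{N_{si}}(2J_i+1)\frac{dV}{dy}\,\frac{T_H m_i^2}{2\pi^2}K_2(m_i/T_H).
\end{equation}
Here $\gamma_s$ is the strangeness fugacity and $N_{si}$ counts strange valence quarks and antiquarks. Heavy species $j$ have weights $w_j$ with $\sum_jw_j=1$. They are thermal in the SHM, but their form plays no role below.

As in the statistical treatment of $e^+e^-$ annihilation~\cite{Becattini}, the heavy pair is an input. We assume that pairs are dilute, that the hard process fixes the rapidities $y$ and $y'$ of the quark and antiquark, and that each heavy hadron keeps the rapidity of its quark.

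A \emph{conservation scheme} multiplies the grand-canonical weight of a configuration of hadrons $a$ by
\begin{equation}\label{W}
W=\int d\nu[\vec\phi]\,\exp\Big[i\sum_a\vec n_a\cdot\vec\phi(y_a)\Big].
\end{equation}
The three phases $\vec\phi(y)$ are defined modulo $2\pi$. The probability measure $\nu$ is invariant under $\vec\phi\to-\vec\phi$ and under constant shifts, and the latter invariance enforces exact conservation. Two schemes are of particular interest.

(i) \emph{Correlation volume.} The phases are constant and uniformly distributed in a rapidity cell of volume $V_c$, so that $W$ projects on a neutral cell. This is the scheme of Refs.~\cite{ChenHe,Dai}. A cell with a single heavy quark has zero weight, because its light quark numbers add up to $-1$ modulo 3. The scheme therefore cannot describe a separated pair.

(ii) \emph{Local conservation.} The phases perform a Brownian motion in $y$, with a uniform starting point and covariance $\sigma M$ per unit rapidity. Here $\sigma>0$ and $M$ is a positive definite matrix. With $\vec N(y)=\sum_{y_a<y}\vec n_a$, summation by parts turns the sum in Eq.~(\ref{W}) into $\vec N(y_{\max})\cdot\vec\phi(y_{\max})-\int\vec N\cdot d\vec\phi$. The end point is uniform and independent of the Gaussian increments, so
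\begin{equation}
W=\delta_{\vec N(y_{\max}),0}\,\exp\Big[-\frac{\sigma}{2}\int dy\,\vec N\cdot M\vec N\Big].
\end{equation}
Flavor is conserved exactly, and transporting it over a large rapidity interval is exponentially unlikely. The matrix $M$ allows different ranges for strangeness and baryon number. Mathematically this is the one-dimensional Coulomb gas of Lenard and Edwards~\cite{Lenard}, with three charges.

In any scheme the sum over light hadrons exponentiates. Particles and antiparticles have equal $\zeta_i$, so the result is a positive measure,
\begin{equation}\label{mu}
d\mu\propto d\nu\,e^{-\int dy\,U(\vec\phi(y))},\qquad U(\vec\phi)=\sum_i\zeta_i\,(1-\cos\vec n_i\cdot\vec\phi).
\end{equation}
Brackets will denote averages over $\mu$. The chemical factor of a light hadron, and that of a heavy hadron $j$ at $y$ with an antihadron $\bar k$ at $y'$, are
\begin{equation}\label{F}
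F_i=F(\vec n_i)=\langle\cos\vec n_i\cdot\vec\phi(y)\rangle,\qquad
F_{jk}=\langle\cos[\vec n_j\cdot\vec\phi(y)-\vec n_k\cdot\vec\phi(y')]\rangle .
\end{equation}
The pair must hadronize into some pair of species. The fragmentation fractions are therefore
\begin{equation}\label{P}
P_j=\frac{w_j\sum_kw_kF_{jk}}{\sum_{l,k}w_lw_kF_{lk}},
\end{equation}
and the heavy-quark fugacity drops out. In scheme (i), $F_{jk}=F(\vec n_j-\vec n_k)$ at every $V_c$. Equation~(\ref{P}) is then the model of Ref.~\cite{ChenHe} at lowest order in the charm fugacity.

\subsection{Evaluation of the chemical factors}
\label{ssec_eval}

The contributions of $\pi^+$, $K^+$ and $p$ to $U$ vanish together only at the three points $\vec c_m=\frac{2\pi m}{3}(1,1,1)$, $m=0,1,2$. All other contributions vanish there too. This is the center symmetry familiar from imaginary chemical potentials~\cite{RW}. The integrands in Eq.~(\ref{F}) are unchanged when both phases are shifted by the same $\vec c_m$, since the components of $\vec n_i$ and of $\vec n_j-\vec n_k$ add up to multiples of 3.

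Let $\vec c$ be the center point nearest to $\vec\phi(y)$. Set $\vec X=\vec\phi(y)-\vec c$ and $\vec X'=\vec\phi(y')-\vec c$, with components reduced to $(-\pi,\pi]$, and define
\begin{equation}
\Gamma=\langle\vec X\vec X^T\rangle,\quad
\Gamma'=\langle\vec X'\vec X'^T\rangle,\quad
\Gamma_\times=\langle\vec X\vec X'^T\rangle,\quad
\epsilon^2=\langle|\vec X|^4+|\vec X'|^4\rangle .
\end{equation}
By the Cauchy--Schwarz inequality all three matrices are $O(\epsilon)$. Write $h_a=\frac12\vec n_a\cdot\Gamma\vec n_a$ for any hadron. Applying $|\cos t-1+t^2/2|\le t^4/24$ to Eq.~(\ref{F}) gives
\begin{align}
F_i&=1-h_i+O(\epsilon^2),\label{Fi}\\
F_{jk}&=1-h_j-\tfrac12\vec n_k\cdot\Gamma'\vec n_k+\vec n_j\cdot\Gamma_\times\vec n_k+O(\epsilon^2).\label{Fjk}
\end{align}
Since $|\vec n|\le3$ for ordinary hadrons, the constants in the remainders are pure numbers, independent of the scheme and of the $w_j$. For light hadrons in scheme (i), Eq.~(\ref{Fi}) is the known large-volume approximation~\cite{Becattini,BH}.

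We insert Eq.~(\ref{Fjk}) into Eq.~(\ref{P}). The term with $\Gamma'$ cancels between numerator and denominator. With $\bar h=\sum_kw_kh_k$ and $\vec v=\sum_kw_k\vec n_k$, we obtain the main result,
\begin{equation}\label{main}
\ln F_i=-h_i+O(\epsilon^2),\qquad
\ln\frac{P_j}{w_j}=-(h_j-\bar h)+(\vec n_j-\vec v)\cdot\Gamma_\times\vec v+O(\epsilon^2).
\end{equation}
One matrix $\Gamma$ governs both light and heavy hadrons. The separation of the pair enters only through the \emph{partner term}, which contains $\Gamma_\times$. This term is linear, so averaging over $y'$ just replaces $\Gamma_\times$ and $\epsilon^2$ by their averages. For a ratio of two species with $\Delta\vec n=\vec n_j-\vec n_l$, it obeys
\begin{equation}\label{CS}
|\Delta\vec n\cdot\Gamma_\times\vec v|^2\le(\Delta\vec n\cdot\Gamma\,\Delta\vec n)\,(\vec v\cdot\Gamma'\vec v).
\end{equation}
The vector $\vec v$ is the mean light flavor bound to a heavy quark. It is small when about one third of heavy hadrons are baryons, because their two quarks then offset the antiquarks of the mesons.

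\subsection{Size of the remainder}
\label{ssec_eps}

It remains to show that $\epsilon$ is small at high multiplicity. Write $U=\rho u$ with $\rho=\sum_i\zeta_i$, and hold $M$ and the ratios $\zeta_i/\rho$ fixed. The smooth function $u\ge0$ has only the three zeros $\vec c_m$, with a positive definite Hessian at each. Hence $\kappa_1|\vec X|^2\le u\le\kappa_2|\vec X|^2$ for some positive constants $\kappa_{1,2}$.

In scheme (i), $\vec X'=\vec X$ has density proportional to $e^{-\mathcal Nu}$, where $\mathcal N\propto V_c$ is the grand-canonical number of hadrons in the cell. The two quadratic bounds give $\epsilon=O(1/\mathcal N)$, and $\Gamma_\times=\Gamma'=\Gamma$.

In scheme (ii) we take the rapidity interval to be long. By the Feynman--Kac formula,
\begin{equation}
\langle A(\vec\phi(y))B(\vec\phi(y'))\rangle=\langle\psi|A\,e^{-t(H-E_0)}B|\psi\rangle,\qquad
H=-\frac{\sigma}{2}\nabla\cdot M\nabla+\rho u ,
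\end{equation}
where $t=|y-y'|$ and $\psi>0$ is the normalized ground state, with energy $E_0$. Let $\delta=(\sigma/\rho)^{1/2}\le1$. Three estimates of a standard semiclassical type~\cite{Simon} suffice.

First, a Gaussian trial state of width $\delta^{1/2}$, cut off smoothly inside one well, has kinetic energy $O(\sigma/\delta)$ and potential energy $O(\rho\delta)$. Thus $E_0=O(\rho\delta)$ and $\langle u\rangle\le E_0/\rho=O(\delta)$.

Second, we multiply $H\psi=E_0\psi$ by $u\psi$ and integrate by parts. Dropping the nonnegative term $\frac\sigma2\int u\,\nabla\psi\cdot M\nabla\psi$ leaves
\begin{equation}
\rho\langle u^2\rangle\le E_0\langle u\rangle+\frac{\sigma}{4}\langle\nabla\cdot M\nabla u\rangle=O(\rho\delta^2).
\end{equation}
Therefore $\langle|\vec X|^4\rangle=O(\delta^2)$. By Markov's inequality, the phase lies outside fixed small balls around the $\vec c_m$ with probability $O(\delta^2)$.

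Third, let $\theta(\vec\phi)$ be a smooth function equal to $e^{2\pi im/3}$ on the $m$-th ball. Its gradient vanishes on the balls, and $1-e^{-x}\le x$, so
\begin{align}
\langle|\theta(\vec\phi(y))-\theta(\vec\phi(y'))|^2\rangle
&=2\langle\theta\psi|1-e^{-t(H-E_0)}|\theta\psi\rangle\nonumber\\
&\le2t\langle\theta\psi|H-E_0|\theta\psi\rangle
=\sigma t\,\langle\nabla\theta^*\cdot M\nabla\theta\rangle=O(\sigma t\delta^2).
\end{align}
If the two phases lie in different balls, the squared difference on the left equals 3. Their nearest center points thus differ with probability $O((1+\sigma t)\delta^2)$. When the center points agree, $\vec X'$ is the displacement of $\vec\phi(y')$ from its own nearest center, which is distributed like $\vec X$. When they differ, $\vec X'$ is still bounded. It follows that
\begin{equation}
\epsilon^2=O\big((1+\sigma|y-y'|)\,\sigma/\rho\big),
\end{equation}
and that $\Gamma'-\Gamma$ is of this same order. Equation~(\ref{main}) is therefore a controlled expansion in both schemes.

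The harmonic approximation to $H$ helps to interpret the local scheme, although we do not need it below. For one charge with variance $\chi$ per unit rapidity and $M=1$, it gives $\Gamma=1/(2\ell\chi)$ and $\Gamma_\times=\Gamma e^{-t/\ell}$, with $\ell=(\sigma\chi)^{-1/2}$. Light hadrons are suppressed as in a cell of length $2\ell$, while the partner term fades with separation.

\section{Canonical suppression of heavy-hadron yields}
\label{sec_supp}

We define the relative suppression of two primary heavy species as $R_{j/l}=(P_j/P_l)/(w_j/w_l)$. The formulae are written for charm and apply equally to bottom.

\subsection{Selective baryon-number suppression}
\label{ssec_B}

Suppose first that only baryon number is canonical, so that the three phases are equal. Let $g$ be the chemical factor of a light baryon and $w_B$ the total weight of heavy baryons. In scheme (i), $g=I_1(x_B)/I_0(x_B)$, where $x_B$ is the grand-canonical number of light baryons and antibaryons in the cell. The factor $F_{jk}$ equals 1 if $j$ and $k$ are both mesons or both baryons, and $g$ otherwise. Equation~(\ref{P}) gives the baryon-to-meson suppression exactly, at every volume:
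\begin{equation}\label{exact}
R=\frac{w_B+(1-w_B)g}{1-w_B+w_Bg},\qquad\text{or}\qquad
\frac{1-R}{1+R}=(1-2w_B)\,\frac{1-g}{1+g}.
\end{equation}
The second form reads $\tanh(-\frac12\ln R)=(1-2w_B)\tanh(-\frac12\ln g)$. For $w_B\le1/2$, convexity of artanh on $[0,1)$ then yields
\begin{equation}\label{bound}
g^{\,1-2w_B}\le R\le1 .
\end{equation}

In a general scheme, $\vec X=\vartheta(1,1,1)$ and $\ln g=-\frac92\langle\vartheta^2\rangle+O(\epsilon^2)$. With $\lambda=\langle\vartheta\vartheta'\rangle/\langle\vartheta^2\rangle$, Eq.~(\ref{main}) becomes
\begin{equation}
\ln R=\Big[\frac13+2\lambda\Big(\frac13-w_B\Big)\Big]\ln g+O(\epsilon^2).
\end{equation}
The exponent moves from $1-2w_B$ for a shared cell ($\lambda=1$) to $1/3$ for a distant partner ($\lambda=0$). At $w_B=1/3$ it equals $1/3$ for every separation.

Chen and He attribute their ratio of $\Lambda_c$ and $D$ chemical factors to $g$ itself. At $V_c=20$~fm$^3$, $T_H=170$~MeV and unit fugacities, they quote $g=0.752$, whereas their full calculation gives $0.886$. Equation~(\ref{exact}) explains the gap. Rescaling the grand-canonical densities of their Table~3 to $\gamma_s=1$ gives
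\begin{equation}\label{weights}
D:D_s:\Lambda_c:\Xi_c:\Omega_c=25.07:7.91:10.00:2.80:0.60 .
\end{equation}
We have used their 100\% branching scenario and read the $\Xi_c$ entry as the sum of both charge states. These densities include decays and only approximate the summed primary weights, but their total reproduces the charm-hadron number $x_C$ quoted there to 1.4\%. With the resulting $w_B=0.289$, Eq.~(\ref{exact}) gives $R=0.887$.

\subsection{Relations between heavy- and light-hadron ratios}
\label{ssec_rel}

\begin{table}[t]
\centering
\begin{tabular}{lll@{\qquad}lll}
\hline
light & $\vec n$ & $h$ & heavy & $\vec n$ & $h$\\
\hline
$\pi^+$ & $(1,-1,0)$ & $\Gamma_{uu}-\Gamma_{ud}$ & $D^0$ & $(-1,0,0)$ & $\frac12\Gamma_{uu}$\\
$K^+$ & $(1,0,-1)$ & $\frac12(\Gamma_{uu}+\Gamma_{ss})-\Gamma_{us}$ & $D_s^+$ & $(0,0,-1)$ & $\frac12\Gamma_{ss}$\\
$p$ & $(2,1,0)$ & $\frac52\Gamma_{uu}+2\Gamma_{ud}$ & $\Lambda_c^+$ & $(1,1,0)$ & $\Gamma_{uu}+\Gamma_{ud}$\\
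$\Lambda$ & $(1,1,1)$ & $\Gamma_{uu}+\Gamma_{ud}+\frac12\Gamma_{ss}+2\Gamma_{us}$ & $\Sigma_c^{++}$ & $(2,0,0)$ & $2\Gamma_{uu}$\\
$\Xi^0$ & $(1,0,2)$ & $\frac12\Gamma_{uu}+2\Gamma_{ss}+2\Gamma_{us}$ & $\Xi_c^+$ & $(1,0,1)$ & $\frac12(\Gamma_{uu}+\Gamma_{ss})+\Gamma_{us}$\\
$\Omega^-$ & $(0,0,3)$ & $\frac92\Gamma_{ss}$ & $\Omega_c^0$ & $(0,0,2)$ & $2\Gamma_{ss}$\\
\hline
\end{tabular}
\caption{Light quark numbers and suppression exponents $h=\frac12\vec n\cdot\Gamma\vec n$ for an isospin-symmetric $\Gamma$.}
\label{tab_h}
\end{table}

We now conserve all three flavors. Isospin symmetry leaves four independent entries in $\Gamma$, and Table~\ref{tab_h} lists the resulting exponents. By Eq.~(\ref{main}),
\begin{equation}\label{R}
R_{j/l}=R^0_{j/l}\,e^{\Delta\vec n\cdot\Gamma_\times\vec v}\,[1+O(\epsilon^2)],\qquad R^0_{j/l}=e^{h_l-h_j}.
\end{equation}
The four entries can be eliminated in favor of light chemical factors. For example, $h_{\Lambda_c}-h_D=\frac12\Gamma_{uu}+\Gamma_{ud}=\frac13(h_p-h_\pi)$. Up to $O(\epsilon^2)$, the table gives
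\begin{equation}\label{A}
\begin{aligned}
R^0_{\Lambda_c/D}&=\Big(\frac{F_p}{F_\pi}\Big)^{1/3}, &\qquad
R^0_{\Xi_c/D}&=\Big(\frac{F_\Xi}{F_K}\Big)^{1/3},\\
R^0_{D_s/D}&=\Big(\frac{F_\Xi F_K^2}{F_pF_\pi^2}\Big)^{1/6}, &\qquad
R^0_{\Omega_c/D_s}&=\frac{F_\Xi}{F_\Lambda}\Big(\frac{F_p}{F_\pi}\Big)^{1/3},
\end{aligned}
\end{equation}
where $\pi$ denotes a charged pion. The volume, the conservation range and the hadron spectrum have all disappeared. Unobserved heavy states enter Eq.~(\ref{R}) only through $\vec v$.

The same exponents can also be combined as
\begin{equation}\label{B}
R^0_{D_s/D}=\Big(\frac{F_\Lambda F_K^2}{F_pF_\pi}\Big)^{1/3},\qquad
R^0_{\Xi_c/D}=\Big(\frac{F_\Lambda^2F_K}{F_p}\Big)^{1/3},\qquad
R^0_{\Omega_c/D}=F_\Xi\Big(\frac{F_K}{F_\Lambda F_\pi}\Big)^{2/3}.
\end{equation}
In Eq.~(\ref{B}), and in the $\Lambda_c$ relation, both sides acquire the same power of $\gamma_s$ when chemical factors are converted to yields. These forms therefore survive a multiplicity-dependent $\gamma_s$. Absolute chemical factors are measured relative to a neutral meson such as $\pi^0$.

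Table~1 of Ref.~\cite{ChenHe} provides a test, since it lists light and charm chemical factors for the same system. Its light entries give $h_\pi=0.1124$, $h_K=0.2115$, $h_p=0.4064$ and $h_\Lambda=0.4098$. Hence
\begin{equation}
(\Gamma_{uu},\Gamma_{ud},\Gamma_{us},\Gamma_{ss})=(0.1403,\ 0.0278,\ 0.0334,\ 0.3497).
\end{equation}
Equation~(\ref{weights}) gives the isospin-averaged $\vec v=(-0.024,-0.024,-0.084)$. In scheme (i) we then have $\Gamma_\times\vec v=(-0.0069,-0.0069,-0.0311)$.

Table~\ref{tab_check} shows that Eq.~(\ref{R}) matches the full numerical result to 0.6\% and 1.2\%, although protons are suppressed by a third in this system. With $\Gamma'=\Gamma$, Eq.~(\ref{CS}) bounds the two partner terms by $0.049$ and $0.035$ for any scheme and separation that share these light chemical factors.

\begin{table}[t]
\centering
\begin{tabular}{lccc}
\hline
 & $R^0$ & Eq.~(\ref{R}) & numerical~\cite{ChenHe}\\
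\hline
$\Lambda_c/D$ & 0.907 & 0.888 & 0.883\\
$D_s/D$ & 0.901 & 0.923 & 0.934\\
\hline
\end{tabular}
\caption{Relative suppression at $V_c=20$~fm$^3$, $T_H=170$~MeV and unit fugacities. $D$ is the average of $D^0$ and $D^+$. No parameter is adjusted.}
\label{tab_check}
\end{table}

The matrix $\Gamma_\times$ is itself observable. Let $N_{a\bar b}$ be the density of primary pairs at rapidities $y$ and $y'$. Since $\vec n_{\Lambda_c}-\vec n_{D^0}=\vec n_p$, Eq.~(\ref{Fjk}) and the same expansion for two light hadrons give
\begin{equation}\label{pair}
\ln\frac{N_{\Lambda_c\bar\Lambda_c}N_{D^0\bar D^0}}{N_{\Lambda_c\bar D^0}N_{D^0\bar\Lambda_c}}
=\vec n_p\cdot\Gamma_\times\vec n_p+O(\epsilon^2)
=\frac12\ln\frac{N_{p\bar p}}{N_{pp}}+O(\epsilon^2).
\end{equation}
All the weights $w_j$ cancel. Equation~(\ref{pair}) is a statistical baseline for the heavy-flavor balancing observables recently studied with PYTHIA~\cite{Pardo}.

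\section{Decays and comparison with measurements}
\label{sec_data}

At fixed $T_H$, the change of a primary light-hadron ratio between two multiplicity classes measures the change of its chemical factors and of $\gamma_s$. Strong decays replace each factor by an average over parents. Parents with the same $\vec n$ as the daughter have no effect. A different isospin projection shifts $h$ by a multiple of $h_\pi$, for instance $h_{\Sigma_c^{++}}-h_{\Lambda_c}=h_\pi$. Parents of different strangeness or baryon number give further corrections. We omit these corrections and the partner term, so the following numbers are estimates.

ALICE finds no significant multiplicity dependence of $p/\pi$. It describes its $pp$ and $p$--Pb data on hadrons with $S$ strange valence quarks or antiquarks by~\cite{ALICEnat}
\begin{equation}\label{fit}
\frac{(h/\pi)}{(h/\pi)_{\rm INEL>0}}=1+aS^{\,b}\ln\frac{dN_{\rm ch}/d\eta}{5.96},\qquad a=0.083\pm0.006,\quad b=1.67\pm0.09 .
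\end{equation}
Let $r_S$ be the factor by which this ratio grows between two classes, with $r_0=1$. For $\Lambda_c/D$, $D_s/D$, $\Xi_c/D$ and $\Omega_c/D$, Eq.~(\ref{A}) predicts growth by
\begin{equation*}
1,\qquad (r_2r_1^2)^{1/6},\qquad (r_2/r_1)^{1/3},\qquad (r_2/r_1)(r_2r_1^2)^{1/6}.
\end{equation*}
Equation~(\ref{B}) predicts $r_1$, $r_1$ and $r_2$ for the last three, if $\pi^0/\pi^+$ is constant.

Table~\ref{tab_pred} compares these predictions with Ref.~\cite{ChenHe} over two tenfold ranges of multiplicity. The first is close to the range of the $pp$ light-hadron data and has $(r_1,r_2)=(1.209,1.842)$. The second relies on the $p$--Pb part of the fit and has $(r_1,r_2)=(1.197,1.672)$.

The $\Omega$ is not used as input and gives an indication of the accuracy. Table~\ref{tab_h} implies $h_\Omega=\frac52h_\Xi-2h_\Lambda+\frac12h_p+h_K-h_\pi$, so that $r_3=r_2^{5/2}/r_1$ at fixed $\gamma_s$. This gives 3.8 and 3.0 in the two ranges, against 3.6 and 2.5 from Eq.~(\ref{fit}).

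\begin{table}[t]
\centering
\begin{tabular}{lccc@{\qquad}ccc}
\hline
 & \multicolumn{3}{c}{$dN_{\rm ch}/d\eta=2.1\to21$} & \multicolumn{3}{c}{$dN_{\rm ch}/d\eta=4.2\to42$}\\
 & Ref.~\cite{ChenHe} & fixed $\gamma_s$ & free $\gamma_s$ & Ref.~\cite{ChenHe} & fixed $\gamma_s$ & free $\gamma_s$\\
\hline
$\Lambda_c/D$ & 1.65 & 1.00 & 1.00 & 1.25 & 1.00 & 1.00\\
$D_s/D$ & 1.57 & 1.18 & 1.21 & 1.22 & 1.16 & 1.20\\
$\Xi_c/D$ & 2.45 & 1.15 & 1.21 & 1.50 & 1.12 & 1.20\\
$\Omega_c/D$ & 6.1 & 1.80 & 1.84 & 2.7 & 1.62 & 1.67\\
\hline
\end{tabular}
\caption{Growth of $p_T$-integrated ratios with multiplicity, from Eq.~(\ref{A}) (fixed $\gamma_s$) and Eq.~(\ref{B}) (free $\gamma_s$). The entries of Ref.~\cite{ChenHe} come from its Table~3, with its relation $V_c=4.8\,dN_{\rm ch}/d\eta$~fm$^3$.}
\label{tab_pred}
\end{table}

The flat $p_T$-integrated $\Lambda_c/D^0$~\cite{ALICEmult} follows from the flat $p/\pi$. A residual 10\% change in the latter would move the former by about 3\%. The predicted rise of $\Xi_c/D$ is much smaller than before, as the absence of a significant trend in Ref.~\cite{ALICEXic} suggests.

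For $D_s/D$ the reduction is substantial only at the lowest multiplicities, and a rise of 15--20\% remains. We have not fitted the data points of Ref.~\cite{Chinu}. If their flat trend holds to a few percent, it will disfavor this entire class of schemes at fixed $T_H$, whether or not $\gamma_s$ varies.

The bottom sector offers a second test. LHCb sees $\Lambda_b/B^0$ change by about a factor of two~\cite{LHCb}, and the spectrum of Ref.~\cite{Dai} has $w_B\simeq0.23$. In Eq.~(\ref{exact}), $R=1/2$ then requires $g\simeq0.24$. If baryon-number conservation is the cause, the primary $p/\pi$ in the same events must drop about fourfold.

We do not explain the $p_T$-differential splitting of $\Lambda_c/D^0$, which Ref.~\cite{ChenHe} attributed to canonical suppression. Apart from the partner term, Eq.~(\ref{main}) rescales each primary species by a $p_T$-independent factor, and the light-hadron data put this factor near unity for $\Lambda_c/D$. At fixed $T_H$, the splitting must then come mainly from a change in the shapes of the spectra. This conclusion is consistent with the similarity to $\Lambda/K_S^0$ noted by ALICE~\cite{ALICEmult}.

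\section{Summary}
\label{sec_sum}

We have derived the canonical suppression of singly heavy hadrons for a general class of conservation schemes. The class includes a local scheme in which the heavy quark and antiquark need not share a correlation volume. The result, Eq.~(\ref{main}), has a second-order remainder that we have bounded in both the local and the correlation-volume scheme. It expresses heavy-hadron ratios through light-hadron ratios and a small partner term, and it makes the suppression of $\Lambda_c/D$ the cube root of that of $p/\pi$. For baryon number in a single volume, Eqs.~(\ref{exact}) and (\ref{bound}) hold at every multiplicity.

These formulae reproduce the numerical canonical calculation to about 1\% and remove its adjustable volume. With light-hadron data as input and a fixed hadronization temperature, they account for the flat $p_T$-integrated $\Lambda_c/D^0$ and greatly reduce the predicted rise of $\Xi_c/D^0$. The remaining rise of $D_s/D$, the forward $p/\pi$ ratio and the pair correlation of Eq.~(\ref{pair}) can all be tested at the LHC.

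\end{document}
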